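\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\wlim}{w-lim}

\begin{document}
\title[On weak orthogonality and normal structure]{On weak orthogonality and normal structure in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every Banach space with property WORTH has the weak fixed point property for nonexpansive mappings, which answers a question of B.~Sims. The same is true of all spaces at Banach--Mazur distance less than $\sqrt6-1$ from such a space. We also construct a reflexive Banach space which has no equivalent norm with normal structure.
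\end{abstract}

\maketitle

\section{Introduction}

A central task of metric fixed point theory is to read off the existence of fixed points from the geometry of a Banach space $X$. A self-mapping $T$ of a set $C\subset X$ is called nonexpansive when
$$\|Tx-Ty\|\leq\|x-y\|,\qquad x,y\in C.$$
One says that $X$ has the weak fixed point property (WFPP) if every such $T$ fixes a point whenever $C$ is nonempty, convex and weakly compact.

The oldest general condition is normal structure. It requires that every bounded closed convex set $C$ with $\diam C>0$ contain a point $x$ with $\sup_{y\in C}\|x-y\|<\diam C$. If this is required only of weakly compact sets, one speaks of weak normal structure. In 1965, W.~A. Kirk \cite{Ki} proved that weak normal structure implies WFPP. In 1981, J.-B. Baillon and R. Sch\"oneberg \cite{BaSc} extended the theorem to asymptotic normal structure, and D. Alspach \cite{Al} discovered that $L_1[0,1]$ fails WFPP. A second group of theorems rests on symmetries of the norm. In 1985, P.-K. Lin \cite{Li} obtained WFPP for spaces with an unconditional basis whose constant is less than $(\sqrt{33}-3)/2$, and in 1988, B. Sims \cite{Si1} obtained it for weakly orthogonal Banach lattices. The book \cite{GoKi} gives an account of this period.

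The subject has changed considerably in the last few months. A preprint of OpenAI \cite{OA} proves WFPP for all reflexive spaces, and a note of R. Tanaka \cite{Ta} extends the argument to spaces with the Radon--Nikod\'ym property. C.~S. Barroso \cite{Ba} has since proved WFPP for all spaces isomorphic to subspaces of $c_0$, and for several related classes. These theorems do not settle the two older questions which we consider here.

The first one concerns weak orthogonality. Following Sims \cite{Si1,Si2}, we say that $X$ has property WORTH if
$$\lim_{n\to\infty}\bigl(\|x+x_n\|-\|x-x_n\|\bigr)=0$$
for every $x\in X$ and every weakly null sequence $(x_n)$. This property is common to weakly orthogonal lattices and to spaces with a $1$-unconditional basis, and Sims asked whether it implies WFPP. Positive answers have been obtained only under additional assumptions. In 1997, J. Garc\'{\i}a-Falset and Sims \cite{GaSi} treated the stronger property (M). In 2010, H. Fetter and B. Gamboa de Buen \cite{FeGa}, building on the work of S. Cowell and N. Kalton \cite{CoKa}, treated reflexive spaces with WORTH and spaces whose duals have the weak$^*$ version of it.

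The second question is whether every reflexive space has an equivalent norm with normal structure. For superreflexive spaces one can take a uniformly convex norm. For separable spaces one can take a norm which is uniformly convex in every direction, as was shown in 1971 by V. Zizler \cite{Zi} and by M.~M. Day, R.~C. James and S. Swaminathan \cite{DJS}. In 1982, D. Kutzarova and S. Troyanski \cite{KuTr} found a reflexive space without a norm of the latter kind. T. Landes \cite{La1,La2} studied renormings with normal structure in general and showed that the nonreflexive space $c_0(\Gamma)$, with $\Gamma$ uncountable, has none. In 2009, T. Dom\'{\i}nguez Benavides \cite{Do} renormed every reflexive space to have WFPP by a method which avoids normal structure. To our knowledge the question itself has remained open.

In Section 3 we answer both questions. Theorem \ref{Th1} states that WORTH implies WFPP, with an explicit margin of stability which also improves Lin's constant. Theorem \ref{Th2} and Corollary \ref{Cor3} give a reflexive space on which no equivalent norm has normal structure, or even asymptotic normal structure.

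Our arguments have some features in common with the work of S. Prus and A. Wi\'snicki \cite{PrWi} on direct sums. They construct, on disjoint sets of indices, points of an ultrapower each of which is at the extremal distance from the convex hull of its predecessors. They then confine an invariant set to the metric segments issuing from these points, and return to the original space by averaging. For Theorem \ref{Th1} we confine a value of a resolvent to such a segment and return by weak limits. Reflections made from these limits replace the basis projections of \cite{Li} and \cite[Theorem 2]{PrWi}. For Theorem \ref{Th2} we also choose vectors on disjoint sets of indices, but in the absence of a mapping, and obtain the extremal distances from the stabilization of a transfinite sequence of real numbers.

\section{Preliminaries}

All spaces are real. The metric segment joining points $x,y$ of a space with a norm or a seminorm is
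$$S(x,y)=\{z:\|x-z\|+\|z-y\|=\|x-y\|\}.$$

Suppose that $X$ fails WFPP. Zorn's lemma then gives a weakly compact convex set $K$ with $\diam K>0$ and a nonexpansive mapping $T:K\to K$ such that no proper nonempty closed convex subset of $K$ is invariant under $T$. We call $K$ a minimal set. A sequence $(y_n)$ in $K$ with $\|Ty_n-y_n\|\to0$ is an approximate fixed point sequence. The next lemma is due to K. Goebel \cite{Go} and L. Karlovitz \cite{Ka}.

\begin{lemma}\label{GK}
Every approximate fixed point sequence $(y_n)$ in a minimal set $K$ satisfies $\|y_n-x\|\to\diam K$ for all $x\in K$.
\end{lemma}

For $0<t<1$ and $x\in K$, the contraction principle gives a unique point $R_tx\in K$ with
$$R_tx=tx+(1-t)TR_tx.$$
Subtracting two such equations shows that the resolvent $R_t$ is nonexpansive. The identities
$$TR_tx-R_tx=t(TR_tx-x),\qquad R_tx-x=(1-t)(TR_tx-x)$$
and the bound $\|TR_tx-x\|\leq\|R_tx-x\|+\|Tx-x\|$ give
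\begin{equation}\label{res}
\|TR_tx-R_tx\|\leq t\diam K,\qquad \|R_tx-x\|\leq\frac{1-t}{t}\|Tx-x\|.
\end{equation}
In particular, approximate fixed point sequences exist.

The coefficient of weak orthogonality $\mu(X)$, see \cite{JiLl}, is the least number $\mu\geq1$ such that
$$\limsup_{n\to\infty}\|x+x_n\|\leq\mu\limsup_{n\to\infty}\|x-x_n\|$$
for all $x\in X$ and all weakly null sequences $(x_n)$. Thus WORTH means that $\mu(X)=1$.

We shall recognize sets without normal structure by the following observation. In terms of an ultrapower, it says that the points of $\overline{\conv}\,D$ are midpoints of the metric segment between $(z_n)_{\mathcal U}$ and $-(z_n)_{\mathcal U}$.

\begin{lemma}\label{mid}
Assume that $\|z_n\|\to1$ and that $\limsup_n\|z_n\pm u\|\leq1$ for both signs and all $u$ in a set $D$. Then $\|z_n-u\|\to1$ for all $u\in\overline{\conv}\,D$.
\end{lemma}

\begin{proof}
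The points $u$ satisfying the two inequalities form a closed convex set. For each of them, $\|z_n-u\|\geq2\|z_n\|-\|z_n+u\|$.
\end{proof}

Recall from \cite{BaSc} that $X$ has asymptotic normal structure if, for every bounded closed convex set $C$ with $\diam C>0$ and every sequence $(z_n)$ in $C$ with $\|z_{n+1}-z_n\|\to0$, there is $u\in C$ such that $\liminf_n\|z_n-u\|<\diam C$. Normal structure implies this property.

Our example is obtained by the interpolation method of W.~J. Davis, T. Figiel, W.~B. Johnson and A. Pe{\l}czy\'nski \cite{DFJP}.

\begin{lemma}\label{DFJP}
Let $W$ be a weakly compact, convex and symmetric subset of a Banach space $Y$. Let $\|\cdot\|_n$ be the Minkowski functional of $2^nW+2^{-n}B_Y$, and let $X$ consist of all $x\in Y$ with
$$\|x\|_X=\Bigl(\sum_{n=1}^\infty\|x\|_n^2\Bigr)^{1/2}<\infty.$$
Then $X$ is a reflexive Banach space, $W\subset B_X$, and the inclusion of $X$ into $Y$ is continuous.
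\end{lemma}

Finally, we shall meet sets which need not be measurable. A subset of a space with a Borel probability measure is called null if it is contained in a Borel set of measure zero. Every set $V$ has a hull, that is, a Borel set $V^*\supset V$ such that $V$ meets every Borel subset of $V^*$ of positive measure. If $V$ is not null, then $V^*$ has positive measure.

\section{Results}

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $\mathcal A$ be the linear space of all double sequences $z=(z_{n,m})$ whose terms form a relatively weakly compact subset of $X$. We give it the seminorm of the iterated ultrapower,
$$|z|=\lim_{n\to\mathcal U}\lim_{m\to\mathcal U}\|z_{n,m}\|,$$
and identify points of $X$ with constant double sequences. Weak limits define linear operators $P,Q$ on $\mathcal A$ by
$$(Qz)_{n,m}=\wlim_{k\to\mathcal U}z_{n,k},\qquad
(Pz)_{n,m}=\wlim_{j\to\mathcal U}\,\wlim_{k\to\mathcal U}z_{j,k}.$$
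They are projections and $PQ=QP=P$. Since the norm is weakly lower semicontinuous, $|Qz|\leq|z|$. We denote the associated reflections by
$$J_P=2P-I,\qquad J_Q=2Q-I.$$

\begin{lemma}\label{refl}
For every $z\in\mathcal A$ we have $|J_Pz|\leq\mu(X)|z|$ and $|J_Qz|\leq\mu(X)|z|$.
\end{lemma}

\begin{proof}
Let $(u_i)$ be a countable relatively weakly compact family in $X$, let $\mathcal V$ be an ultrafilter on its index set, and put $u=\wlim_{i\to\mathcal V}u_i$. We claim that
\begin{equation}\label{ultra}
\lim_{i\to\mathcal V}\|2u-u_i\|\leq\mu(X)\lim_{i\to\mathcal V}\|u_i\|.
\end{equation}
The weak closure of the family is a weakly compact subset of a separable subspace, so its weak topology is metrizable. We can therefore choose indices $i_k$ such that $u_{i_k}\to u$ weakly, while $\|2u-u_{i_k}\|$ and $\|u_{i_k}\|$ tend to the two limits in (\ref{ultra}). The claim follows from the definition of $\mu(X)$, with $x=u$ and $x_k=u-u_{i_k}$.

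To estimate $J_Q$, apply (\ref{ultra}) to each row $(z_{n,m})_m$ and take the limit in $n$. To estimate $J_P$, apply it to the whole double sequence and to the ultrafilter $\mathcal U\otimes\mathcal U$ on $\mathbb N^2$, along which limits are the iterated limits used above.
\end{proof}

\begin{theorem}\label{Th1}
Every Banach space with property WORTH has WFPP. More generally, $X$ has WFPP if one of the following conditions holds:
\begin{enumerate}
\item[(a)] $\mu(X)<(\sqrt{41}-1)/4$,
\item[(b)] the Banach--Mazur distance from $X$ to some space with property WORTH is less than $\sqrt6-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first find positive numbers $p,q$ such that
\begin{equation}\label{pq}
|J_Pz|\leq p|z|,\qquad |J_Qz|\leq p|z|,\qquad |J_PJ_Qz|\leq q|z|
\end{equation}
for all $z\in\mathcal A$, and $p^2+p+q<5$. In case (a), Lemma \ref{refl} allows us to take $p=\mu(X)$ and $q=\mu(X)^2$. In case (b), there are a number $\lambda<\sqrt6-1$ and a norm $\|\cdot\|_0$ on $X$ with property WORTH such that $\|x\|_0\leq\|x\|\leq\lambda\|x\|_0$. The operators $J_P,J_Q$ are the same for both norms, and by Lemma \ref{refl} they are contractions for the seminorm coming from $\|\cdot\|_0$. Hence we can take $p=q=\lambda$.

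Suppose that $X$ fails WFPP, and take a minimal set $K$ for a nonexpansive mapping $T$. After scaling and translating, we may assume that $\diam K=1$ and that an approximate fixed point sequence $(y_n)$ converges weakly to $0\in K$. Put
$$c=\frac{3+p+p^2+q}{8}<1.$$
Lemma \ref{GK} and the first estimate in (\ref{res}) show that $\inf_{x\in K}\|R_tx\|\to1$ as $t\to0$. Fix $t$ for which this infimum exceeds $c$, and write $R=R_t$. Define $v_1,v_2,w\in\mathcal A$ by
$$(v_1)_{n,m}=y_n,\qquad (v_2)_{n,m}=y_m,\qquad w_{n,m}=R\Bigl(\frac{y_n+y_m}{2}\Bigr).$$
Then $|w|>c$, and $|v_1-v_2|=1$ by Lemma \ref{GK}. Since $(y_n)$ is weakly null,
\begin{equation}\label{vs}
Qv_1=v_1,\qquad Pv_1=0,\qquad Qv_2=0.
\end{equation}

The second estimate in (\ref{res}) gives $\|Ry_n-y_n\|\to0$. As $R$ is nonexpansive, we obtain
\begin{equation}\label{seg}
|w-v_1|\leq\tfrac12,\qquad |w-v_2|\leq\tfrac12.
\end{equation}
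Thus $w$ is a midpoint of the metric segment $S(v_1,v_2)$. It is also close to the point $e=R0$ of the original space. Indeed, $v_1+v_2=J_Q(v_1-v_2)$ by (\ref{vs}), so
\begin{equation}\label{base}
|w-e|\leq\tfrac12|v_1+v_2|\leq\tfrac p2.
\end{equation}

Consider now the three operators
$$Q,\qquad I+P-Q=\tfrac12(I+J_PJ_Q),\qquad I-P=\tfrac12(I-J_P).$$
Their sum is $2I$, and they annihilate $v_2$, $v_1$ and $e$, respectively. Therefore
$$2w=Q(w-v_2)+(I+P-Q)(w-v_1)+(I-P)(w-e).$$
From (\ref{pq}), (\ref{seg}) and (\ref{base}) we get
$$2|w|\leq\frac12+\frac{1+q}{2}\cdot\frac12+\frac{1+p}{2}\cdot\frac p2=2c,$$
contrary to $|w|>c$.
\end{proof}

\begin{remark}
The decomposition of $2I$ is modelled on that of Lin \cite{Li}. The device of fixing one resolvent before the indices tend to infinity is taken from \cite{OA} and \cite{Ba}; see especially \cite[Lemma 7.2]{Ba}, where it is combined with the projections of a basis. We do not claim that the constants in (a) and (b) are optimal.
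\end{remark}

Theorem \ref{Th1} makes no assumption on the isomorphic type of the space, so it applies to infinite direct sums of quite different spaces. For a space $Z$ with a normalized $1$-unconditional basis $(e_i)$, let $(\sum X_i)_Z$ consist of the sequences $x=(x(i))$ with $x(i)\in X_i$ and $\sum\|x(i)\|e_i\in Z$, normed in the usual way.

\begin{corollary}\label{Cor1}
If every $X_i$ has property WORTH, then $(\sum X_i)_Z$ has WFPP.
\end{corollary}

\begin{proof}
We check WORTH. By density we may assume that $x$ has finite support $F$. If $(x_n)$ is weakly null, then
$$\bigl|\|x+x_n\|-\|x-x_n\|\bigr|\leq\sum_{i\in F}\bigl|\|x(i)+x_n(i)\|-\|x(i)-x_n(i)\|\bigr|\longrightarrow0.\qedhere$$
\end{proof}

In particular, the space $Z$ itself has WORTH. A space with an unconditional basis of constant $\lambda$ is within distance $\lambda$ of a space with a $1$-unconditional basis. We can thus replace Lin's bound $(\sqrt{33}-3)/2\approx1.372$ by $\sqrt6-1\approx1.449$.

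\begin{corollary}\label{Cor2}
A Banach space with an unconditional basis of constant less than $\sqrt6-1$ has WFPP.
\end{corollary}

We turn to normal structure. In the proof of Theorem \ref{Th1}, a nonexpansive mapping supplied points at extremal distances from one another. Now we have to find such points for an arbitrary norm. The main tool is a colouring of pairs in which every finite pattern occurs on every rectangle of positive measure.

Choose primes $q_n>2^n$, let $F_n$ be the field with $q_n$ elements, and put
$$\Omega=\prod_{n=1}^\infty F_n^n.$$
We write $\mathbb P$ for the uniform product measure on $\Omega$, and also on each of its finite powers. For $\omega,\omega'\in\Omega$, let $\langle\omega,\omega'\rangle_n\in F_n$ be the standard scalar product of the vectors $\omega(n),\omega'(n)\in F_n^n$. We say that the pair $(\omega,\omega')$ is marked at $n$ if $\langle\omega,\omega'\rangle_n\in\{1,\dots,n\}$. For a random pair this has probability at most $n2^{-n}$, because for a fixed $\omega(n)$ the scalar product is either identically zero or uniformly distributed.

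If there is a largest $n$ at which the pair is marked, we let $d(\omega,\omega')$ be the integer $\langle\omega,\omega'\rangle_n\in\{1,\dots,n\}$. Otherwise we put $d(\omega,\omega')=1$. This defines a symmetric Borel function $d:\Omega^2\to\mathbb N$.

\begin{lemma}\label{col}
Let $(h_{ij})$ be a $k\times l$ matrix of positive integers and let $V\subset\Omega^l$ be a Borel set of positive measure. Then, for almost every $a\in\Omega^k$, the set
$$\{b\in V: d(a_i,b_j)=h_{ij}\text{ for all }i,j\}$$
has positive measure.
\end{lemma}

\begin{proof}
Put $E=\{(a,b): d(a_i,b_j)=h_{ij}\text{ for all }i,j\}$. By Fubini's theorem, it suffices to show that $E\cap(U\times V)$ has positive measure for every Borel set $U\subset\Omega^k$ of positive measure.

Let $n$ exceed $k+l$ and all the $h_{ij}$. Denote by $H_n$ the set of $(a,b)\in\Omega^k\times\Omega^l$ such that $a_1(n),\dots,a_k(n)$ are linearly independent, $b_1(n),\dots,b_l(n)$ are linearly independent, and $\langle a_i,b_j\rangle_n=h_{ij}$ for all $i,j$. This set depends only on the $n$th coordinates. It is nonempty, since for the standard basis $(f_i)$ of $F_n^n$ we can take $a_i(n)=f_i$ and $b_j(n)=f_{k+j}+\sum_ih_{ij}f_i$. Hence $\mathbb P(H_n)>0$. Let $\mathbb P_n$ be the measure $\mathbb P$ conditioned on $H_n$. Under $\mathbb P_n$, the coordinates other than the $n$th keep their joint distribution and are independent of the $n$th.

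The set $H_n$ is preserved when an invertible matrix $g$ is applied to all $a_i(n)$ and $(g^{T})^{-1}$ to all $b_j(n)$. It follows that, under $\mathbb P_n$, the tuple $(a_i(n))_{i\leq k}$ is uniformly distributed over the linearly independent $k$-tuples. The proportion of these among all $k$-tuples is at least $1-\sum_{i=0}^{k-1}q_n^{i-n}\geq\frac12$. Thus the distribution of $a$ under $\mathbb P_n$ is dominated by $2\mathbb P$. The same holds for $b$.

Given $\varepsilon>0$, choose sets $U',V'$ depending on finitely many coordinates such that $\mathbb P(U\triangle U')<\varepsilon$ and $\mathbb P(V\triangle V')<\varepsilon$. For large $n$ we have $\mathbb P_n(U'\times V')=\mathbb P(U')\mathbb P(V')$, and so
$$\mathbb P_n(U\times V)\geq\mathbb P(U')\mathbb P(V')-4\varepsilon\geq\mathbb P(U)\mathbb P(V)-6\varepsilon.$$
A point of $H_n$ belongs to $E$ unless one of the pairs $(a_i,b_j)$ is marked at some $m>n$. Consequently,
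$$\mathbb P_n\bigl(E\cap(U\times V)\bigr)\geq\mathbb P(U)\mathbb P(V)-6\varepsilon-kl\sum_{m>n}m2^{-m}.$$
This is positive for small $\varepsilon$ and large $n$. Since $\mathbb P_n$ is absolutely continuous with respect to $\mathbb P$, the lemma follows.
\end{proof}

Put $\Gamma=\omega_1\times\Omega$, a set of cardinality continuum. For each countable ordinal $\alpha$, fix a surjection $\pi_\alpha:\mathbb N\to[0,\alpha]\times\mathbb N$. To points $\gamma=(\alpha,\omega)$ and $\gamma'=(\alpha',\omega')$ of $\Gamma$ we assign an ordinal $r(\gamma,\gamma')$ and a positive integer $s(\gamma,\gamma')$ by
$$\bigl(r(\gamma,\gamma'),s(\gamma,\gamma')\bigr)=\pi_{\min\{\alpha,\alpha'\}}\bigl(d(\omega,\omega')\bigr).$$
Both functions are symmetric. We call a set $A\subset\Gamma$ admissible if, for all distinct $\gamma,\gamma'\in A$,
\begin{enumerate}
\item[(i)] at most $s(\gamma,\gamma')$ points $\beta\in A\setminus\{\gamma\}$ satisfy $r(\gamma,\beta)>r(\gamma,\gamma')$,
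\item[(ii)] if $\{\gamma,\gamma'\}\subset B\subset A$ and $r$ is constant on the pairs of distinct points of $B$, then $B$ has at most $s(\gamma,\gamma')$ elements.
\end{enumerate}

\begin{lemma}\label{cpt}
All admissible sets are finite, and
$$W_*=\{x\in[-1,1]^\Gamma:\supp x\text{ is admissible}\}$$
is a weakly compact subset of $c_0(\Gamma)$.
\end{lemma}

\begin{proof}
Suppose that an admissible set contains distinct points $\gamma_1,\gamma_2,\dots$, and write $r_{ij}=r(\gamma_i,\gamma_j)$. By Ramsey's theorem we may assume that one of the relations
$$r_{ij}>r_{jk},\qquad r_{ij}<r_{jk},\qquad r_{ij}=r_{jk}$$
holds for all $i<j<k$. The first gives an infinite decreasing sequence of ordinals $r_{12}>r_{23}>\cdots$. The second gives $r_{2k}>r_{21}$ for all $k\geq3$, which violates (i). The third gives $r_{ij}=r_{jk}=r_{k,k+1}$ whenever $i<j<k$. Then all $r_{ij}$ with $i<j$ are equal, which violates (ii). Hence admissible sets are finite.

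A set is admissible if and only if all its finite subsets are. It follows that $W_*$ is closed in $[-1,1]^\Gamma$. So $W_*$ is a bounded and pointwise compact subset of $c_0(\Gamma)$, and therefore it is weakly compact.
\end{proof}

By Krein's theorem, the closed convex hull $W$ of $W_*$ is weakly compact. Let $X_\Gamma$ be the reflexive space which Lemma \ref{DFJP} associates with $W\subset c_0(\Gamma)$. It contains the unit vectors $e_\gamma$, because singletons are admissible. Multiplication by a function of modulus at most $1$ maps $W$ into itself, and hence is a contraction for every $\|\cdot\|_n$. These norms are equivalent to the supremum norm. By dominated convergence, the finite truncations of any $x\in X_\Gamma$ converge to $x$ in $X_\Gamma$. Thus $(e_\gamma)_{\gamma\in\Gamma}$ is a $1$-unconditional basis of $X_\Gamma$.

\begin{theorem}\label{Th2}
For every continuous norm $N$ on the reflexive space $X_\Gamma$, there is a bounded sequence $(x_n)$ in $X_\Gamma$ such that $N(x_n)\to1$ and
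\begin{equation}\label{main}
N\Bigl(\sum_{n\in I}t_nx_n\Bigr)\leq\max_{n\in I}|t_n|
\end{equation}
for all scalars $t_n$ and all nonempty finite sets $I\subset\mathbb N$ with $|I|\leq1+\min I$.
\end{theorem}

\begin{proof}
For $\xi<\omega_1$, let $W_\xi$ consist of the vectors $x\in W_*$ with coordinates in $\{-1,0,1\}$ such that $\supp x\subset[\xi,\omega_1)\times\Omega$ and $r(\gamma,\gamma')\geq\xi$ for all distinct $\gamma,\gamma'\in\supp x$. These sets decrease as $\xi$ increases. Put $\varphi_\xi(x)=N(x)$ for $x\in W_\xi$, and $\varphi_\xi(x)=0$ otherwise.

By a pattern of length $k\geq1$ we mean a sequence $\sigma=((\alpha_i,\epsilon_i))_{i\leq k}$ with $\alpha_i<\omega_1$ and $\epsilon_i=\pm1$. For $a\in\Omega^k$ we write
$$x_\sigma(a)=\sum_{i=1}^k\epsilon_ie_{(\alpha_i,a_i)}.$$
Let $M_\xi$ be the least number such that, for every pattern $\sigma$, the set
$$\{a:\varphi_\xi(x_\sigma(a))>M_\xi\}$$
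is null. This number exists because $N$ is bounded on $W_*$ and countable unions of null sets are null. It is positive, as the pattern $((\xi,1))$ shows.

The function $\xi\mapsto M_\xi$ is nonincreasing. The real line does not contain uncountably many disjoint open intervals, so there is $\xi$ with $M_\xi=M_{\xi+1}$. We fix this $\xi$. Multiplying $N$ by a constant, we may assume that
$$M_\xi=M_{\xi+1}=1.$$
For every $n$ we can then choose a pattern $\sigma_n=((\alpha^n_i,\epsilon^n_i))_{i\leq k_n}$ for which
$$V_n=\Bigl\{a\in\Omega^{k_n}:\varphi_{\xi+1}(x_{\sigma_n}(a))>1-\frac1n\Bigr\}$$
is not null. Such a set contains a point with distinct entries, and therefore all $\alpha_i^n$ are greater than $\xi$. Let $V_n^*$ be a hull of $V_n$ and put $s_n=k_1+\dots+k_n$.

We write elements of $\Omega^{s_n}$ as $(a^1,\dots,a^n)$ with $a^m\in\Omega^{k_m}$. Given such an element, let $E(a^1,\dots,a^n)$ be the Borel set of all $b\in V^*_{n+1}$ such that
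$$r(\gamma,\gamma')=\xi\quad\text{and}\quad s(\gamma,\gamma')=s_{n+1}$$
whenever $\gamma=(\alpha_i^m,a_i^m)$ with $m\leq n$ and $\gamma'=(\alpha_j^{n+1},b_j)$. For $n=0$ this set is $V_1^*$. The maps $\pi_\alpha$ are surjective and all the ordinals involved exceed $\xi$. Hence the displayed conditions can be ensured by prescribing the values $d(a_i^m,b_j)$, in a way which does not depend on the points $a^m$ and $b$.

Consequently, for each $n\geq1$ there is a Borel null set $Z_n\subset\Omega^{s_n}$ outside which the following conditions hold:
\begin{enumerate}
\item[(A)] the $s_n$ points $a_i^m$ are distinct,
\item[(B)] the set $E(a^1,\dots,a^n)$ has positive measure,
\item[(C)] $\varphi_\xi\bigl(\sum_{m\in I}\pm x_{\sigma_m}(a^m)\bigr)\leq1$ for all nonempty $I\subset\{1,\dots,n\}$ and all choices of signs.
\end{enumerate}
Indeed, (A) holds almost everywhere since $\mathbb P$ has no atoms, and (B) does so by Lemma \ref{col}. Each of the finitely many sums in (C) is given by a pattern, obtained by changing signs in the $\sigma_m$ and concatenating them. So (C) holds almost everywhere because $M_\xi=1$.

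Call $(a^1,\dots,a^n)$ generic if it is not in $Z_n$ and the section of $Z_p$ over it is null for every $p>n$. The empty tuple is generic. By Fubini's theorem, if $(a^1,\dots,a^n)$ is generic, then $(a^1,\dots,a^n,b)$ is generic for all $b$ outside a Borel null set. When this null set is removed from $E(a^1,\dots,a^n)$, there remains a Borel subset of $V_{n+1}^*$ of positive measure, and this subset meets $V_{n+1}$. We can therefore choose by induction points
$$a^n\in V_n\cap E(a^1,\dots,a^{n-1})$$
so that all the tuples $(a^1,\dots,a^n)$ are generic.

Put $x_n=x_{\sigma_n}(a^n)$ and $A_n=\supp x_n$. Then $x_n\in W_{\xi+1}$ and $N(x_n)>1-1/n$. By (A), the sets $A_n$ are pairwise disjoint and $|A_n|=k_n$. Moreover,
\begin{equation}\label{cross}
r(\gamma,\gamma')=\xi,\quad s(\gamma,\gamma')=s_n\qquad\text{for }\gamma\in A_m,\ \gamma'\in A_n,\ m<n.
\end{equation}

We claim that $A=\bigcup_{n\in I}A_n$ is admissible whenever $|I|\leq1+\min I$. Note that two distinct points of $A$ lie in the same set $A_n$ exactly when the value of $r$ on them exceeds $\xi$.

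If $\gamma,\gamma'$ lie in the same $A_n$, then all the points $\beta$ in (i) and all the sets $B$ in (ii) lie in $A_n$. Both conditions then follow from the admissibility of $A_n$.

Suppose next that one of $\gamma,\gamma'$ lies in $A_m$ and the other in $A_n$, where $m<n$. The points $\beta$ in (i) belong to whichever of these two sets contains $\gamma$, so there are at most $\max\{k_m,k_n\}\leq s_n$ of them. A set $B$ as in (ii) has at most one point in each $A_j$, so
$$|B|\leq|I|\leq1+\min I\leq n\leq s_n.$$
In view of (\ref{cross}), this proves the claim.

It follows that $\sum_{n\in I}\pm x_n\in W_\xi$ for every such $I$, and (C) gives $N(\sum_{n\in I}\pm x_n)\leq1$. By convexity we obtain (\ref{main}). In particular $1-1/n<N(x_n)\leq1$. Finally, the sequence $(x_n)$ is bounded because it lies in $W_*$.
\end{proof}

\begin{corollary}\label{Cor3}
No equivalent norm on the reflexive space $X_\Gamma$ has normal structure or asymptotic normal structure. More generally, if there is a bounded linear injection of $X_\Gamma$ into a Banach space $Y$, then $Y$ has neither weak normal structure nor asymptotic normal structure.
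\end{corollary}

\begin{proof}
Let $\Phi:X_\Gamma\to Y$ be such an injection. Apply Theorem \ref{Th2} to $N(x)=\|\Phi x\|$ and put $y_n=\Phi x_n$. Let $L$ be the polygonal line with successive vertices
$$y_3,\quad y_3+y_4,\quad y_4,\quad y_4+y_5,\quad y_5,\quad\dots$$
The set $C=\overline{\conv}\,L$ is weakly compact, since $X_\Gamma$ is reflexive and $(x_n)$ is bounded. The difference of two points of $L$ is a combination of at most four vectors $y_n$, $n\geq3$, with coefficients in $[-1,1]$. Hence $\diam C\leq1$ by (\ref{main}).

Choose a sequence $(z_j)$ in $L$ which eventually leaves each edge and satisfies $\|z_{j+1}-z_j\|\to0$. Each $z_j$ has the form $y_n+ty_{n\pm1}$ with $0\leq t\leq1$, where $n\to\infty$ as $j\to\infty$. By (\ref{main}),
$$1\geq\|z_j\|\geq2\|y_n\|-\|y_n-ty_{n\pm1}\|\geq2\|y_n\|-1,$$
so $\|z_j\|\to1$. For $u\in L$ and large $j$, the expansions of $u$ and $z_j$ involve different vectors $y_n$, and (\ref{main}) gives $\|z_j\pm u\|\leq1$. Lemma \ref{mid} now yields
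$$\lim_{j\to\infty}\|z_j-u\|=1\qquad\text{for all }u\in C.$$
Thus $\diam C=1$, and $C$ witnesses the failure of both properties.
\end{proof}

\begin{remark}
The choice of vectors of almost maximal norm goes back to James's proof that $c_0$ is not distortable \cite{Ja}. Uncountability was used to obtain exact conclusions about all renormings by J.~R. Partington \cite{Pa} and by Landes \cite{La2}, in nonreflexive spaces. Compact families of finite sets are a familiar source of reflexive counterexamples, see \cite{KuTr}, and families made compact by the well-foundedness of $\omega_1$ appear in \cite{LeSo}. Lemma \ref{col} may be viewed as a measure-theoretic counterpart of the strong colourings of set theory.
\end{remark}

By the results recalled in Section 1, a space as in Corollary \ref{Cor3} can be neither separable nor superreflexive. Under the continuum hypothesis our example therefore has the least possible density; we do not know whether density $\aleph_1$ can be attained without this hypothesis. Observe also that $X_\Gamma$ has property WORTH, because its basis is $1$-unconditional. Thus Theorem \ref{Th1} covers spaces to which the theorems of Kirk and of Baillon and Sch\"oneberg do not apply in any equivalent norm.

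\end{document}
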